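# The Marchenko–Pastur relation between rectangular and square free convolution is the addition of Gaussian covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges proved that free multiplication by the Marchenko–Pastur law carries free additive convolution to rectangular free convolution. We prove this directly from the random matrix definitions of the convolutions. The theorem is the limit of an identity in law that holds in every finite dimension, $A^{1/2}G+B^{1/2}G'\overset{d}{=}(A+B)^{1/2}G$, where $G,G'$ are independent Gaussian matrices. The proof uses no transforms or cumulants. It covers all ratios $\lambda\in[0,1]$ and all laws on $[0,\infty)$ at once.

## 1. Introduction

Let $\mathcal P_+$ be the set of probability measures on $[0,\infty)$. For $\rho\in\mathcal P_+$, let $\sqrt\rho$ be the symmetric law on $\mathbb R$ whose image under $t\mapsto t^2$ is $\rho$. For $\lambda\in(0,1]$, let $\mu_\lambda$ be the Marchenko–Pastur law with density
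$$
\frac{\sqrt{4\lambda-(x-1-\lambda)^2}}{2\pi\lambda x}\qquad\text{on }\big[(1-\sqrt\lambda)^2,(1+\sqrt\lambda)^2\big],
$$
and let $\mu_0=\delta_1$. Write $\boxplus$ and $\boxtimes$ for the free additive and multiplicative convolutions, and $\boxplus_\lambda$ for the rectangular free convolution with ratio $\lambda$.

**Theorem** (Benaych-Georges [BG10, Theorem 3]). *For every $\lambda\in[0,1]$ and all $\mu,\mu'\in\mathcal P_+$,*
$$
\sqrt{\mu\boxtimes\mu_\lambda}\;\boxplus_\lambda\;\sqrt{\mu'\boxtimes\mu_\lambda}\;=\;\sqrt{(\mu\boxplus\mu')\boxtimes\mu_\lambda}.\tag{1}
$$

### Previous proofs

Ryan and Debbah [RD] used the combinatorics of free cumulants to prove the case where $\mu'$ is a Dirac mass and $\mu$ has compact support. Their results also give (1) for a restricted class of other pairs [BG10, Remark 5]. Benaych-Georges removed the support assumption from the Dirac case in [BG08]. He noted there that no "concrete" explanation of such relations had been given.

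The general statement is proved in [BG10], and this is the only proof of it that I know in the literature. A computation with compositional inverses shows that the $R$-transform of $\mu$ equals the rectangular $R$-transform of $\sqrt{\mu\boxtimes\mu_\lambda}$. The computation can be condensed, but the argument still rests on:

- the three linearization theorems, for the $R$-, $S$- and rectangular $R$-transforms;
- the injectivity of the rectangular $R$-transform;
- the explicit $S$-transform of $\mu_\lambda$;
- continuity theorems, used to reduce to compact support.

For $\lambda=1$ only, a proof by noncrossing partitions, due to a referee, is outlined in [BG10, Remark 8].

### What is new

The contribution of this note is the proof in Section 3, which needs none of the items above. It uses the definitions of the three convolutions adopted in [BG10], the Marchenko–Pastur theorem, and the fact that the covariances of independent Gaussian vectors add. It does not even use the formula for the density of $\mu_\lambda$.

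The scalar form of the idea is classical: $\sqrt a\,g+\sqrt b\,g'\overset d=\sqrt{a+b}\,g$ for independent standard Gaussians $g,g'$. This identity underlies Gaussian variance mixtures and Bochner subordination. The observation here is that (1) is the same identity with random matrices as variances. The relation between transforms, on which [BG10] is based, then follows as a corollary (Section 4).

## 2. Definitions

Fix $\lambda\in[0,1]$ and integers $p=p_n>n$ with $n/p\to\lambda$. All matrices depend on $n$, which we omit from the notation.

For a random positive semidefinite $n\times n$ matrix $A$ and a nonrandom $\alpha\in\mathcal P_+$, write $A\rightsquigarrow\alpha$ if the empirical eigenvalue distribution of $A$ converges weakly to $\alpha$ in probability. This property depends only on the law of $A$ for each $n$, and it determines $\alpha$.

Call $A$ *invariant* if $UAU^*\overset d=A$ for every fixed unitary $U$. Call an $n\times p$ random matrix $X$ *bi-invariant* if $UXV\overset d=X$ for all fixed unitaries $U,V$.

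As in the introduction of [BG10], the convolutions are defined by the following limits, which are due to Voiculescu [V] and Benaych-Georges [BG09].

**Square convolutions.** If $A,B$ are independent, invariant and positive semidefinite, with $A\rightsquigarrow\alpha$ and $B\rightsquigarrow\beta$, then
$$
A+B\rightsquigarrow\alpha\boxplus\beta,\qquad A^{1/2}BA^{1/2}\rightsquigarrow\alpha\boxtimes\beta.\tag{S}
$$
(The second matrix has the same eigenvalues as $AB$.)

**Rectangular convolution.** If $X,Y$ are independent bi-invariant $n\times p$ matrices, with $XX^*\rightsquigarrow\alpha$ and $YY^*\rightsquigarrow\beta$, then
$$
(X+Y)(X+Y)^*\rightsquigarrow\gamma,\qquad\text{where }\sqrt\gamma=\sqrt\alpha\boxplus_\lambda\sqrt\beta.\tag{R}
$$

We use no formula for any of these limits, and no known relation between the three operations.

Finally, let $G$ be an $n\times p$ matrix with independent, centered, circularly symmetric complex Gaussian entries of variance $1/p$. Then $G$ is bi-invariant, so $GG^*$ is invariant. The Marchenko–Pastur theorem [MP] states that
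$$
GG^*\rightsquigarrow\mu_\lambda.\tag{MP}
$$
This also holds for $\lambda=0$, because $\mathbb E\,\frac1n\operatorname{Tr}\big[(GG^*-I)^2\big]=n/p\to0$.

## 3. Proof of the theorem

Take four independent matrices $A,B,G,G'$, where $G,G'$ are Gaussian as above and $A,B$ are invariant and positive semidefinite with $A\rightsquigarrow\mu$ and $B\rightsquigarrow\mu'$. For instance, conjugate diagonal matrices with i.i.d. entries of law $\mu$, respectively $\mu'$, by independent Haar unitaries. Put
$$
X=A^{1/2}G,\qquad Y=B^{1/2}G',\qquad Z=(A+B)^{1/2}G.
$$
By (S) and (MP),
$$
XX^*\rightsquigarrow\mu\boxtimes\mu_\lambda,\qquad
YY^*\rightsquigarrow\mu'\boxtimes\mu_\lambda,\qquad
ZZ^*\rightsquigarrow(\mu\boxplus\mu')\boxtimes\mu_\lambda.
$$

Conditionally on $(A,B)$, the columns of $X+Y$ are independent, centered, circularly symmetric Gaussian vectors with covariance $(A+B)/p$. So are the columns of $Z$. Hence
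$$
X+Y\overset d=Z,\tag{2}
$$
and therefore $(X+Y)(X+Y)^*\rightsquigarrow(\mu\boxplus\mu')\boxtimes\mu_\lambda$.

The matrices $X$ and $Y$ are independent. They are also bi-invariant: we have $UXV=(UAU^*)^{1/2}(UGV)$ and $(UAU^*,UGV)\overset d=(A,G)$, and likewise for $Y$. So (R) applies to $X$ and $Y$, and it gives (1). $\qquad\blacksquare$

No moment or invertibility assumption is needed, since (2) is proved with $A$ and $B$ held fixed and Gaussian vectors may be degenerate.

## 4. Complements

Nothing in this section is used in the proof above.

### The relation between the transforms

For compactly supported laws, let $m_k$ denote moments, $\kappa_k$ free cumulants, and $c_{2k}$ rectangular free cumulants with ratio $\lambda$. The $R$-transform and the rectangular $R$-transform are
$$
R_\mu(z)=\sum_{k\ge1}\kappa_k(\mu)z^k,\qquad C_\nu(z)=\sum_{k\ge1}c_{2k}(\nu)z^k.
$$

**Corollary** ([BG10, Theorem 1 and Remark 2]). *Let $\mu\in\mathcal P_+$ have compact support, and let $\nu=\sqrt{\mu\boxtimes\mu_\lambda}$. Then $c_{2k}(\nu)=\kappa_k(\mu)$ for all $k\ge1$. Equivalently, $C_\nu=R_\mu$.*

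*Proof.* The cumulants $\kappa_k$ are additive under $\boxplus$ [NS], and the $c_{2k}$ are additive under $\boxplus_\lambda$ [BG09]. For compactly supported laws, with $\tau$ symmetric and $\rho,\sigma\in\mathcal P_+$, we have
$$
m_{2k}(\tau)=\sum_{\pi\in NC'(2k)}\lambda^{e(\pi)}c_\pi(\tau),\qquad
m_k(\rho\boxtimes\sigma)=\sum_{\pi\in NC(k)}\kappa_\pi(\rho)\,m_{K(\pi)}(\sigma)
$$
by [BG09, Section 3] and [NS, Theorem 14.4]. Here $NC'(2k)$ is the set of noncrossing partitions whose blocks have even size, $e(\pi)$ counts the blocks with even minimum (with $0^0=1$), and $K$ is the Kreweras complement. A partition as a subscript denotes the product over its blocks.

By (1), $\nu^{\boxplus_\lambda N}=\sqrt{\mu^{\boxplus N}\boxtimes\mu_\lambda}$ for every integer $N\geq1$. Taking moments of order $2k$ gives
$$
\sum_{\pi\in NC'(2k)}N^{|\pi|}\lambda^{e(\pi)}c_\pi(\nu)
=\sum_{\pi\in NC(k)}N^{|\pi|}\kappa_\pi(\mu)\,m_{K(\pi)}(\mu_\lambda).
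$$
Both sides are polynomials in $N$. Their linear coefficients come from the one-block partitions, so $c_{2k}(\nu)=\kappa_k(\mu)\,m_1(\mu_\lambda)^k=\kappa_k(\mu)$. $\qquad\blacksquare$

Reading off a cumulant as the coefficient of $N$ is a standard device; see for example [HS]. The identity $C_\nu=R_\mu$ extends to all $\mu\in\mathcal P_+$ by the weak continuity of $\boxtimes$ and of the two transforms [BV, BG09].

### The meaning of the theorem for matrices

The introduction of [BG10] interprets (1) as saying that $(X+Y)(X+Y)^*$ and $XX^*+YY^*$ have the same limiting spectrum. For $\lambda>0$ this interpretation needs correcting. When $\mu=\mu'=\delta_1$, the first limit is $\mu_\lambda$ dilated by $2$, which has variance $4\lambda$. The second is $\mu_\lambda\boxplus\mu_\lambda$, which has variance $2\lambda$. The correct matrix form of (1) is (2): the matrices that add are the covariances $A$ and $B$.

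## Appendix. Agreement with the operator definitions

The convolutions can also be defined through bounded free operators and then extended by continuity. For readers who start from those definitions, we recall the routine reason why (S) and (R) hold as stated. It has nothing to do with (1), and uses two published facts.

**(a)** Statements (S) and (R) hold when the eigenvalues, respectively singular values, are deterministic and uniformly bounded. See [AGZ, Corollary 5.4.11] and [BG09, Section 2]; the latter includes $\lambda=0$.

**(b)** The three convolutions are jointly weakly continuous. See [BV] and [BG09, Theorem 3.12].

Suppose first that the spectra are random but uniformly bounded. Every subsequence has a further subsequence along which both empirical distributions converge almost surely. Conditionally on their spectra, the two matrices are still independent and (bi-)invariant. By (a), the conditional probability of any fixed deviation from the claimed limit tends to zero almost surely along this subsequence. Dominated convergence removes the conditioning.

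In general, replace each eigenvalue $t$ of $A,B$, respectively of $XX^*,YY^*$, by $\min(t,T)$, keeping the eigenvectors or singular vectors. The bounded case applies, with $\alpha,\beta$ replaced by their images under $t\mapsto\min(t,T)$. If $r$ eigenvalues are changed in total, then
$$
r/n\le\alpha([T,\infty))+\beta([T,\infty))+o(1)\quad\text{in probability}.
$$
Each matrix in the conclusions of (S) and (R) changes by a matrix of rank at most $2r$. By interlacing, its empirical distribution function changes uniformly by at most $2r/n$. Let $n\to\infty$, and then let $T\to\infty$ using (b).

## References

[AGZ] G. W. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[BG08] F. Benaych-Georges, *On a surprising relation between rectangular and square free convolutions*, arXiv:0807.0505.

[BG09] F. Benaych-Georges, *Rectangular random matrices, related convolution*, Probab. Theory Related Fields 144 (2009), 471–515; arXiv:math/0507336.

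[BG10] F. Benaych-Georges, *On a surprising relation between the Marchenko–Pastur law, rectangular and square free convolutions*, Ann. Inst. Henri Poincaré Probab. Stat. 46 (2010), 644–652. Citations refer to arXiv:0808.3938.

[BV] H. Bercovici, D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.

[HS] T. Hasebe, H. Saigo, *The monotone cumulants*, Ann. Inst. Henri Poincaré Probab. Stat. 47 (2011), 1160–1170.

[MP] V. A. Marchenko, L. A. Pastur, *Distribution of eigenvalues for some sets of random matrices*, Mat. Sb. 72(114) (1967), 507–536.

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[RD] Ø. Ryan, M. Debbah, *Multiplicative free convolution and information-plus-noise type matrices*, arXiv:math/0702342.

[V] D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991), 201–220.
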